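# Convergent effective actions for the scalar flow equations in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopper recently showed that every suitably analytic two-point function extends to a solution of the full, momentum-dependent Polchinski hierarchy for a scalar field on $\mathbb R^4$, with $n$-point functions bounded by $K^n n!$. We replace this bound by $K^n$, for the same two-point functions and with no smallness assumption. The effective action therefore exists and is analytic near zero field. We also construct a bare action, bounded from below, whose functional integral gives a non-Gaussian, asymptotically free solution. Both questions were left open in Kopper's paper.

## 1. Results

### The equations

Let $G_\alpha(x)=\int_{\alpha_0}^{\alpha}(4\pi t)^{-2}e^{-x^2/4t}\,dt$ be the regularised covariance on $\mathbb R^4$. Modulo field-independent terms, Polchinski's equation [P] is

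$$\partial_\alpha L=\tfrac12\langle\delta_\varphi,\dot G_\alpha\delta_\varphi\rangle L-\tfrac12\langle\delta_\varphi L,\dot G_\alpha\,\delta_\varphi L\rangle. \tag{1}$$

Following [K2], expand and rescale, with $\mu=\log\alpha$:

$$L^\alpha(\varphi)=\sum_{n=2,4,\dots}\int(2\pi)^4\delta\Big(\sum_i p_i\Big)\,\mathcal L_n^\alpha(p)\prod_i\hat\varphi(p_i)\frac{dp_i}{(2\pi)^4}, \tag{2}$$

$$\mathcal L^\alpha_n(p)=n^{-1}(16\pi^2)^{n/2-1}\alpha^{n/2-2}\,\ell_n(\mu;\sqrt\alpha\,p). \tag{3}$$

Put $\gamma(dp)=\pi^{-2}e^{-p^2}dp$, $\mathcal E=\sum_iq_i\cdot\partial_{q_i}$ and $D=\partial_\mu+\frac12\mathcal E$. Let $\mathbb S$ denote the average over permutations of the momenta. Define

$$\mathcal CF(q_1,\dots,q_n)=\int F(q_1,\dots,q_n,p,-p)\,\gamma(dp).$$

For $F',F$ of degrees $n_1,n_2$, with $n=n_1+n_2-2$ and $P=q_1+\dots+q_{n_1-1}$, define

$$B(F',F)=\mathbb S\big[F'(q_1,\dots,q_{n_1-1},-P)\,e^{-P^2}F(P,q_{n_1},\dots,q_n)\big].$$

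Then (1) becomes the hierarchy

$$\mathcal C\ell_{n+2}=\frac1{n+1}\sum_{n_1+n_2=n+2}B(\ell_{n_1},\ell_{n_2})+\frac{n-4+2D}{n(n+1)}\,\ell_n\qquad\text{on }\sum_iq_i=0. \tag{4}$$

All degrees are even and at least 2.

### Previous results

Kopper [K1] introduced the method of solving the hierarchy upwards from a prescribed two-point function. He used it to construct asymptotically free solutions in the mean-field approximation. Triviality results for the mean-field hierarchy and a second-order refinement of it are in [KW] and [B]. Convergent solutions of (1) were known on a finite interval for bounded analytic initial data [BK], and for fermions [OS].

For the full hierarchy (4) with prescribed $\ell_2$, the best result I know is Theorem 1 of [K2]. Its hypotheses, on a compact $\mu$-interval, are that $\ell_2$ is Euclidean invariant and uniformly locally analytic, and that its derivatives of order $l$ in $\partial_\mu$ and $q\cdot\partial_q$ are $O(K^l\,l!)$. It gives an analytic, symmetric, invariant solution whose derivatives of order $l$ are bounded, after changing $K$, by

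$$K^{n+l}(n+l)!\,.$$

As noted in [K2], this does not give convergence of (2). The existence of the effective action, and of a bare action bounded from below, are left open there.

### New results

Let $I\subset\mathbb R$ be a nondegenerate interval, possibly unbounded, and let $0<r\le1$. Let $I_r$ be the complex $r$-neighbourhood of $I$, and let $\Sigma_r=\{|\zeta|<r\}\cup\{|\arg\zeta|<r\}$. We assume:

**(H)** $\ell_2(\mu;q,-q)=A(\mu)f(\mu,q^2)$. Here $A$ is holomorphic on $I_r$ with $|A|\le M$, and $f$ is holomorphic on $I_r\times\Sigma_r$ with $|f|\le1$. Both are real at real points.

The hypotheses of [K2] imply (H) with constant $A$. Indeed, the derivative bounds continue $\ell_2$ boundedly to a strip in $(\mu,\log q^2)$, and local analyticity and compactness cover $q^2$ near $0$. Put $a(\mu)=\sup_{|\nu|<r}|A(\mu+\nu)|$.

**Theorem A.** Assume (H). There are $K,\kappa_0>0$, depending only on $r$ and $M$, and two solutions of (4) on $I$ with the given two-point function, as follows. In both, every $\ell_n$ is real, symmetric and $O(4)$-invariant. For $\mu\in I$, the function $\ell_n(\mu+\nu;e^sq)$ extends holomorphically in $(\nu,s,q)$ to

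$$|\nu|<\kappa_0,\qquad |s|<\kappa_0,\qquad \sum_i|\operatorname{Im}q_i|<\kappa_0. \tag{5}$$

**(a)** On the part of (5) where $|\nu|,|s|\le\kappa_0n^{-2/3}$, the first solution satisfies
$$|\ell_n(\mu+\nu;e^sq)|\le a(\mu)\,K^n .$$

**(b)** On all of (5), the second solution satisfies
$$|\ell_n(\mu+\nu;e^sq)|\le a(\mu)\,K^n(n!)^{2/3}.$$

Part (a) is the main result. By Cauchy's estimate, derivatives of order $l$ in $\partial_\mu$ and $\mathcal E$ are bounded by $K^{n+l}\,l!\,n^{2l/3}$ in (a), and by $K^{n+l}\,l!\,(n!)^{2/3}$ in (b). So (a) removes the factorial at every fixed order $l$, while (b) improves the bound of [K2] at all orders at once.

Two details of this comparison deserve mention. First, [K2] estimates orthogonal components of $\ell_n$. Each is at most $3^n\sup|\ell_n|$ by [K2, Lemma 5], so this only changes $K$. Second, [K2] states bounds for the separate operators $q_i\cdot\partial_{q_i}$, acting on an extension off the hyperplane $\sum q_i=0$. These are not tangent to the hyperplane. Only their sum $\mathcal E$ occurs in (4), and we estimate only that sum.

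**Corollary B.** For the solution in (a), the series (2) converges absolutely when $\varphi\in L^2$ and
$$4\pi K\sqrt\alpha\,(2\pi)^{-4}\|\hat\varphi\|_{L^1}<1 .$$
Its sum is analytic in $\varphi$ and solves (1).

In particular, take Kopper's example $\ell_2=-g/(1-bg\mu)$, with $b,g>0$ and $I=(-\infty,0]$. We obtain an asymptotically free solution, independent of the cutoff, with $|\ell_n|\le K^n/(1+|\mu|)$ and $\ell_4\not\equiv0$ at every scale.

The last result concerns an actual functional integral. Let $c_0=1/(32\pi^2)$ and
$$w(\phi)=\lambda\, e^{-c_0/\alpha_0}\cosh(\phi)\,e^{-\alpha_0^4\phi^2/2},\qquad\lambda>0 .$$
For a bounded open set $\Lambda\subset\mathbb R^4$ and a continuous real field $\varphi$, define
$$L_{0,\Lambda}(\varphi)=-\log\sum_{J\ge0}\frac1{J!}\int_{\Lambda^J}\prod_{i<j}\mathbf 1_{|x_i-x_j|\ge1}\prod_{j}w(\varphi(x_j))\,dx .$$

**Theorem C.** We have $-|\Lambda|\sup w\le L_{0,\Lambda}\le0$. Let $\mathcal N_\alpha$ be the centred Gaussian measure with covariance $G_\alpha$. There are $\lambda,c_1,K>0$ such that the following holds for all small $\alpha_0$.

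As $\Lambda\uparrow\mathbb R^4$, the Taylor coefficients of positive degree of
$$-\log\int e^{-L_{0,\Lambda}(\varphi+\phi)}\,d\mathcal N_\alpha(\phi)$$
converge to a real, symmetric, $O(4)$-invariant, analytic solution of (4). It satisfies
$$|\ell_n(\log\alpha;q)|\le K^ne^{-c_1/\alpha}\qquad\text{for }\alpha_0\le\alpha\le1,\quad\sum_i|\operatorname{Im}q_i|\le c_1 .$$
Every $\ell_n$ converges as $\alpha_0\to0$, and the limit of $\ell_4(0;0)$ is nonzero.

**Scope.** The solutions in Theorem A are built differently from the "minimal" solution of [K2]. I do not prove that one solution satisfies both (a) and (b). Corollary B concerns small fields only. In Theorem C the bare action is nonlocal and $\ell_2$ is not prescribed. Reflection positivity is not claimed for any of these solutions.

### Idea of the proof

We write kernels as superpositions of powers $g^{\otimes n}=\prod_i g(q_i)$. Since
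$$\mathcal Cg^{\otimes(n+2)}=Q(g)\,g^{\otimes n},\qquad Q(g)=\int g(p)g(-p)\,\gamma(dp),$$
inverting $\mathcal C$ means dividing by $Q(g)$. The cone $Q=0$ can be avoided by averaging over a complex circle around $g$. This is the classical device behind the Malgrange–Ehrenpreis theorem; see [G] for that theorem on Banach spaces.

A large circle loses an exponential factor at each step, and a small one leaves a small denominator. We therefore measure $g$ by a norm minus a small multiple of a substitute for its distance to the cone. In this gauge one can leave the cone at no cost. Products then lose a factor that is subexponential in the *smaller* of the two degrees, and such losses add up to only $K^n$.

## 2. Representations of kernels

In Sections 2–5, $C$ denotes constants depending only on $r$. When the degree $n$ is understood, $\operatorname{Av}_{|t|=R}$ is the average over the $n+1$ points $t=Re^{2\pi ij/(n+1)}$. For a polynomial $\Pi$ of degree at most $n$ and $0\le u\le n$, the average $\operatorname{Av}t^{-u}\Pi(t)$ is the coefficient of $t^u$.

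### One-leg functions

Regard $f$ as a function of $(\mu,q)$. Put $b_*=1$ and $b_k=D^kf$ for $k\ge0$. Fix $\kappa\in(0,r/10]$ so small that $(\mu+\nu+t,\,e^{2s+t}q^2)\in I_r\times\Sigma_r$ whenever $\mu\in I$, $|\nu|,|s|\le\kappa$ and $|t|,|\operatorname{Im}q|\le2\kappa$. In this range, Cauchy's estimate in $t$ gives

$$|b_k(\mu+\nu,e^sq)|\le k!\,(2\kappa)^{-k}. \tag{6}$$

For each *level* $m\ge2$, set
$$\delta_m=\tfrac\kappa2m^{-2/3},\qquad \varepsilon_m=\tfrac1{100}m^{-1/100},\qquad \omega_m(k)=k!\,(\kappa-\delta_m)^{-k},\qquad\omega_m(*)=1 .$$

For $J\ge0$, let $V_J$ be the space of finitely supported complex vectors $\xi=(\xi_{jk})$, where $0\le j\le J$ and $k\in\mathbb N_0\cup\{*\}$. For $x=(x_1,\dots,x_J)\in\mathbb R^{4J}$, with $x_0=0$, put
$$g_\xi(q)=\sum_{j,k}\xi_{jk}\,b_k(\mu,q)\,e^{iq\cdot x_j},\qquad |\xi|_m=\sum_{j,k}\omega_m(k)|\xi_{jk}| .$$
The norm $|\xi|_m$ is nonincreasing in $m$ and bounds $|g_\xi|$ at real arguments. Let $z$ be the basis vector with index $(0,*)$, so that $g_z=1$.

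Define
$$Q(\xi,\eta)=\int g_\xi(p)g_\eta(-p)\,\gamma(dp),\qquad Q(\xi)=Q(\xi,\xi).$$
These are $O(4)$-invariant functions of $(\mu,x)$. Write $\|\cdot\|_\gamma$ for the norm of $L^2(\gamma)$. Since the $b_k$ are real and even,
$$Q(\bar\xi)=\overline{Q(\xi)},\qquad Q(\xi,\bar\xi)=\|g_\xi\|_\gamma^2=\|g_{\bar\xi}\|_\gamma^2,\qquad Q(z)=1 .$$

For a function $u(\mu,x)$, let $u^{\nu,s}$ denote the holomorphic continuation of $u(\mu+\nu,e^{-s}x)$ in $(\nu,s)$. For the basis vectors with indices $(j,k)$ and $(j',k')$,
$$Q^{\nu,s}=\pi^{-2}e^{4s}\int e^{-e^{2s}p^2}\,(b_kb_{k'})(\mu+\nu,e^sp)\,e^{ip\cdot(x_j-x_{j'})}\,dp .$$
Shift $p$ by an imaginary vector of length $2\kappa$ and use (6). For $|\nu|,|s|<\kappa$ this gives

$$|Q^{\nu,s}(\xi,\eta)|\le C\sum\omega_m(k)\omega_m(k')|\xi_{jk}||\eta_{j'k'}|\,e^{-2\kappa|x_j-x_{j'}|}\le C|\xi|_m|\eta|_m . \tag{7}$$

By the Schwarz lemma,

$$|Q^{\nu,s}(\xi,\eta)-Q(\xi,\eta)|\le C(|\nu|+|s|)\,|\xi|_m|\eta|_m . \tag{8}$$

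### The gauge

For $g\in L^2(\gamma)$ let $d(g)=|Q(g)|/\|g\|_\gamma$, with $d(0)=0$. Then $d(g)\le\|g\|_\gamma$, and hence $|Q(g)|\ge d(g)^2$. The function $d$ is 3-Lipschitz, because for $\|g\|_\gamma\ge\|h\|_\gamma>0$,
$$|d(g)-d(h)|\le\frac{|Q(g)-Q(h)|}{\|g\|_\gamma}+|Q(h)|\Big(\frac1{\|h\|_\gamma}-\frac1{\|g\|_\gamma}\Big)\le3\|g-h\|_\gamma .$$

Define a norm and a gauge by
$$\|\xi\|_m=\min_{\lambda\in\mathbb C}\big(|\xi-\varepsilon_m\lambda z|_m^2+|\lambda|^2\big)^{1/2},\qquad N_m(\xi)=\|\xi\|_m-\varepsilon_m\,d(g_\xi).$$
The norm does not depend on $(\mu,x)$. The gauge does, and it is always evaluated at real $(\mu,x)$. We have $N_m(t\xi)=|t|N_m(\xi)$, and

$$(1-2\varepsilon_m)|\xi|_m\le N_m(\xi)\le\|\xi\|_m\le|\xi|_m, \tag{9}$$

$$N_m(\xi+\eta)\le N_m(\xi)+(1+3\varepsilon_m)|\eta|_m, \tag{10}$$

$$N_{m'}(\xi)\le\Big(1+3\varepsilon_m\frac{m'-m}{m}\Big)N_m(\xi)\qquad(m'\ge m). \tag{11}$$

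Here (9) follows from $|\xi|_m\le(1+\varepsilon_m)\|\xi\|_m$ and $d(g_\xi)\le|\xi|_m$, and (10) follows from the Lipschitz bound. For (11), using the same $\lambda$ at both levels gives $\|\xi\|_{m'}\le(1+\varepsilon_m-\varepsilon_{m'})\|\xi\|_m$. Now use (9) and $\varepsilon_m-\varepsilon_{m'}\le\varepsilon_m(m'-m)/m$.

### Representations

Let $\tau(x)$ be the length of a minimal spanning tree on $x_0,\dots,x_J$. A *coefficient* is an $O(4)$-invariant function $c(\mu,x)$, measurable in $x$, such that $c^{\nu,s}$ exists for $|\nu|,|s|<\kappa$ and
$$c^*_\delta(\mu,x):=\sup_{|\nu|,|s|\le\delta}|e^{-4Js}c^{\nu,s}(\mu,x)|=O(e^{-2\kappa\tau(x)})\qquad\text{for each }\delta<\kappa .$$

A *representation* of degree $n$ is a finite sum $F=\sum\int c\,g_\xi^{\otimes n}\,dx$, where $J$, $c$ and $\xi\ne0$ vary from term to term. The kernel $F$ is defined on all of $\mathbb R^{4n}$, and is symmetric and $O(4)$-invariant. The *size* of the representation at level $m$ is
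$$[F]_m=\sum\int c^*_{\delta_m}\,e^{\kappa\tau(x)}N_m(\xi)^n\,dx .$$
It is a function of $\mu\in I$, and all estimates below are pointwise in $\mu$. Rescaling $\xi$ and compensating in $c$ leaves the size unchanged.

A change of variables gives

$$F(\mu+\nu;e^sq)=\sum\int e^{-4Js}c^{\nu,s}\prod_{i=1}^n\Big(\sum_{j,k}\xi_{jk}\,b_k(\mu+\nu,e^sq_i)\,e^{iq_i\cdot x_j}\Big)dx . \tag{12}$$

Since $|x_j|\le\tau(x)$, the right side is holomorphic for $|\nu|,|s|<\kappa$ and $\sum_i|\operatorname{Im}q_i|<\kappa$. In this domain, (6) and (9) give

$$|F(\mu+\nu;e^sq)|\le2^n[F]_m\qquad\text{if }|\nu|,|s|\le\delta_m . \tag{13}$$

Replacing each $(c,\xi)$ by $(\bar c,\bar\xi)$ represents $\overline{F(-q)}=\overline{F(q)}$ with the same size. So taking real parts does not increase sizes.

## 3. Derivatives and products

**Lemma 1.** If $F$ has degree $n$, then $[F]_{n+2}\le C[F]_n$. Moreover $DF$ has a representation with $[DF]_{n+2}\le Cn^{5/3}[F]_n$.

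*Proof.* The first claim follows from (11). Put $h=\delta_n-\delta_{n+2}$, which is comparable to $n^{-5/3}$. We obtain $DF$ by applying $\partial_\nu+\frac12\partial_s$ to (12) at $\nu=s=0$.

When the derivative falls on $e^{-4Js}c^{\nu,s}$, it produces a function $\dot c$ with
$$e^{-4Js}\dot c^{\,\nu,s}=(\partial_\nu+\tfrac12\partial_s)(e^{-4Js}c^{\nu,s}).$$
By Cauchy's estimate, $\dot c$ is a coefficient and $\dot c^{\,*}_{\delta_{n+2}}\le h^{-1}c^*_{\delta_n}$. These terms have size at most $Ch^{-1}[F]_n$.

Let $\Theta$ send the basis vector $(j,k)$ to $(j,k+1)$, and $(j,*)$ to $0$. When the derivative falls on the product in (12), it produces
$$\frac{d}{dt}\Big|_{t=0}g^{\otimes n}_{\xi+t\Theta\xi}=\operatorname{Av}_{|t|=h}\,t^{-1}g^{\otimes n}_{\xi+t\Theta\xi}.$$
With $\rho=\kappa-\delta_n$, we have
$$\omega_{n+2}(k)+h\,\omega_{n+2}(k+1)\le\omega_{n+2}(k)(1+h/\rho)^{k+1}=(1+h/\rho)\,\omega_n(k).$$
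So $|\eta+t\Theta\eta|_{n+2}\le(1+Ch)|\eta|_n$ for all $\eta$ and $|t|=h$. Since $\Theta z=0$, it follows that
$$\|\xi+t\Theta\xi\|_{n+2}\le(1+Ch+\varepsilon_n-\varepsilon_{n+2})\|\xi\|_n .$$
Also $|b_{k+1}|\le C\omega_n(k)$ by (6), so $\|g_{\Theta\xi}\|_\gamma\le C|\xi|_n$. Hence $N_{n+2}(\xi+t\Theta\xi)\le(1+C/n)N_n(\xi)$. These terms also have size at most $Ch^{-1}[F]_n$. ∎

**Lemma 2.** Let $F',F$ have degrees $n_1\le n_2$, and let $n=n_1+n_2-2$. Then $B(F',F)$ has a representation with
$$[B(F',F)]_{n+2}\le e^{Cn_1^{0.99}}\,[F']_{n_1}[F]_{n_2}.$$

*Proof.* It suffices to treat one term $(J',c',\xi')$ of $F'$ and one term $(J,c,\xi)$ of $F$. Normalise them so that $|\xi'|_{n_1}=1$ and $\|\xi\|_{n_2}=1$.

Introduce the $J+J'+1$ positions $\tilde x=(x,\,y,\,y+x'_1,\dots,y+x'_{J'})$. Regard $\xi$ and $\xi'$ as vectors in $V_{J+J'+1}$, with $\xi$ attached to the points $x_j$ and $\xi'$ to the points $y+x'_{j'}$. Thus the larger factor keeps its origin.

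Put $u=n_1-1$. Fourier inversion of $P\mapsto g_{\xi'}(-P)e^{-P^2}g_\xi(P)$ shows that the two terms contribute
$$\int\tilde c\;\mathbb S\big[g_{\xi'}^{\otimes u}\otimes g_\xi^{\otimes(n-u)}\big]\,d\tilde x,\qquad \tilde c=\frac{c(\mu,x)\,c'(\mu,x')\,Q(\xi,\xi')}{16\pi^2},$$
where $g_{\xi'}$ now includes the translation by $y$.

For every $j,j'$ we have $\tau(\tilde x)\le\tau(x)+\tau(x')+|x_j-y-x'_{j'}|$. So by (7), $\tilde c$ is a coefficient, and

$$\int\tilde c^{\,*}_{\delta_{n+2}}e^{\kappa\tau(\tilde x)}\,dy\le C\,c^*_{\delta_{n_2}}e^{\kappa\tau(x)}\;c'^{\,*}_{\delta_{n_1}}e^{\kappa\tau(x')}. \tag{14}$$

Put $\theta=u/n$ and $v_t=(1-\theta)\xi+\theta t\xi'$. Then

$$\mathbb S\big[g_{\xi'}^{\otimes u}\otimes g_\xi^{\otimes(n-u)}\big]=\Big[\binom nu\theta^u(1-\theta)^{n-u}\Big]^{-1}\operatorname{Av}_{|t|=1}t^{-u}g_{v_t}^{\otimes n}. \tag{15}$$

By Stirling's formula the prefactor is at most $C\sqrt{n_1}$.

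We have $n_2\le n\le2n_2$ and $1-2\varepsilon_{n_2}\le N_{n_2}(\xi)\le1$. So (10) and (11) give
$$N_{n+2}(v_t)\le(1-\theta)N_{n+2}(\xi)+(1+3\varepsilon_{n_2})\theta\le\Big(1+C\varepsilon_{n_2}\frac{n_1}n\Big)N_{n_2}(\xi).$$
Finally, $N_{n_1}(\xi')\ge1-2\varepsilon_{n_1}$ and $\varepsilon_{n_2}\le\varepsilon_{n_1}$. Therefore, uniformly in $y$,
$$N_{n+2}(v_t)^n\le e^{C\varepsilon_{n_1}n_1}\,N_{n_1}(\xi')^{n_1}N_{n_2}(\xi)^{n_2}.$$
Combining this with (14) and (15) proves the lemma. ∎

## 4. Inverting $\mathcal C$

Fix $n$ and the level $m=n+2$, and drop the level from $\varepsilon$, $|\cdot|$, $\|\cdot\|$ and $N$. Put $\sigma=\varepsilon^{14}/2$ and
$$Y(v)=\Big(\frac{Q(v)+Q(\bar v)}2,\ \frac{Q(v)-Q(\bar v)}{2i},\ Q(v,\bar v)\Big).$$
At real $(\mu,x)$ this equals $(\operatorname{Re}Q(v),\operatorname{Im}Q(v),\|g_v\|_\gamma^2)$. Partition $\mathbb R^3$ into
$$U_0=\{|Y_1+iY_2|\ge\varepsilon^{14}\},\qquad U_1=\{Y_3\ge\varepsilon^8\}\setminus U_0,\qquad U_2=\{Y_3<\varepsilon^8\}\setminus U_0 .$$

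**Lemma 3 (leaving the cone).** Let $\|\xi\|=1$. There are finite families $W_0,W_1,W_2$ of vectors $v$ with $|v|\le2$, independent of $(\mu,x)$, such that:

1. The average of $g_v^{\otimes n}$ over each $W_i$ is $g_\xi^{\otimes n}$.
2. At any $(\mu,x)$ with $\operatorname{dist}(Y(\xi),U_i)\le\sigma$, every $v\in W_i$ satisfies $N(v)\le N(\xi)$ and $|Q(v)|\ge\sigma$.

*Proof.* Write $\xi=\xi^0+\varepsilon\lambda z$ with $|\xi^0|^2+|\lambda|^2=1$. On pairs $(\eta,\lambda')$ with $\operatorname{supp}\eta\subset\operatorname{supp}\xi^0$, consider the Hilbert norm whose square is
$$|\xi^0|\sum_{j,k}\omega_m(k)\frac{|\eta_{jk}|^2}{|\xi^0_{jk}|}+|\lambda'|^2 .$$
By Cauchy–Schwarz, the map $(\eta,\lambda')\mapsto\eta+\varepsilon\lambda'z$ is a contraction into $(V_J,\|\cdot\|)$. It sends the unit vectors $X=(\xi^0,\lambda)$, $X_1=\bar X$ and $X_2=(0,1)$ to $\xi$, $\bar\xi$ and $\varepsilon z$.

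Let $\lambda_iX$ be the orthogonal projection of $X_i$ onto $X$, so that $|\lambda_i|\le1$. The images of $X+t(X_i-\lambda_iX)$ are
$$v_1(t)=(1-t\lambda_1)\xi+t\bar\xi,\qquad v_2(t)=(1-t\lambda_2)\xi+t\varepsilon z .$$
By orthogonality, $\|v_i(t)\|\le1+|t|^2/2$. Consequently, for $v=v_i(t)$,

$$N(v)-N(\xi)\le\tfrac12|t|^2-\varepsilon\big(d(g_v)-d(g_\xi)\big). \tag{16}$$

Let $W_0=\{\xi\}$. Let $W_1$ consist of the $v_1(t)$ at the averaging points on $|t|=\varepsilon^5$, and $W_2$ of the $v_2(t)$ at those on $|t|=\varepsilon^2$. Property 1 and the bound $|v|\le2$ follow, and so does property 2 for $i=0$. Put $\varrho=\|g_\xi\|_\gamma$, and recall that $\varepsilon\le1/100$.

*Case $i=1$.* Here $\varrho^2\ge\varepsilon^8/2$ and $|Q(\xi)|\le\frac32\varepsilon^{14}\le|t|\varrho^2/10$. We have
$$Q(v)=(1-t\lambda_1)^2Q(\xi)+2t(1-t\lambda_1)\varrho^2+t^2\,\overline{Q(\xi)},$$
so $|Q(v)|\ge\frac32|t|\varrho^2\ge\sigma$. Since $\|g_v\|_\gamma\le(1+2|t|)\varrho$ and $d(g_\xi)\le|t|\varrho/10$, we get
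$$d(g_v)-d(g_\xi)\ge|t|\varrho\ge|t|\varepsilon^4/2 .$$
So the right side of (16) is at most $0$.

*Case $i=2$.* Here $d(g_\xi)\le\varrho\le2\varepsilon^4$. The constant function $t\varepsilon$ has $d=\varepsilon^3$, so the Lipschitz bound gives $d(g_v)\ge\varepsilon^3-4\varrho$. Hence
$$d(g_v)-d(g_\xi)\ge\varepsilon^3-5\varrho\ge\varepsilon^3/2 .$$
Again the right side of (16) is at most $0$. Also $|Q(v)|\ge d(g_v)^2\ge\varepsilon^6/4\ge\sigma$. ∎

The case that applies depends on $(\mu,x)$. To preserve analyticity, we combine the three cases using entire cutoff functions.

**Lemma 4.** For every representation $\psi$ of degree $n$ there is a representation $F$ of degree $n+2$ with $\mathcal CF=\psi$ and
$$[F]_{n+2}\le Cn^{1/7}[\psi]_{n+2}.$$

*Proof.* It suffices to treat one term $\int c\,g_\xi^{\otimes n}dx$ with $\|\xi\|=1$. Put $T=m^{4/3}$. The entire functions
$$\chi_i(Y)=(T/\pi)^{3/2}\int_{U_i}e^{-T(Y-Y')^2}\,dY'$$
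sum to 1. Here the square is bilinear. For $v\in W_i$ put
$$Z_v=e^{-TQ(v)Q(\bar v)},\qquad R_v=Q(\bar v)\int_0^Te^{-uQ(v)Q(\bar v)}\,du .$$
Then $R_vQ(v)+Z_v=1$.

By (7) and $Q^{\nu,s}(z)=1$, there is a constant $C_1$ such that $|Q^{\nu,s}(v+tz)|\ge1$ whenever $|v|\le2$, $|t|=C_1$ and $|\nu|,|s|<\kappa$. Define
$$F=\int c\sum_{i=0}^2\chi_i(Y(\xi))\,\frac1{\#W_i}\sum_{v\in W_i}\Big(R_v\,g_v^{\otimes m}+Z_v\operatorname{Av}_{|t|=C_1}\frac{g_{v+tz}^{\otimes m}}{Q(v+tz)}\Big)dx .$$

Every scalar factor multiplying $c$ is $O(4)$-invariant. By (7), each has a continuation to $|\nu|,|s|<\kappa$ that is bounded uniformly in $(\mu,x)$. So this is a representation. The operator $\mathcal C$ sends the large bracket to $(R_vQ(v)+Z_v)g_v^{\otimes n}=g_v^{\otimes n}$. By property 1 of Lemma 3, $\mathcal CF=\psi$.

To estimate the size, let $|\nu|,|s|\le\delta_m$. By (8), continuation changes $Y(\xi)$ and $Y(v)$ by at most $C\delta_m$, and $T\delta_m^2\le C$. For a real vector $y$ and a complex vector $y'$,
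$$\operatorname{Re}(y+y')^2\ge\tfrac12|y|^2-|y'|^2 .$$
We apply this inequality to $\chi_i$, and to $Q(v)Q(\bar v)=Y_1(v)^2+Y_2(v)^2$. It gives $|\chi_i(Y^{\nu,s}(\xi))|\le C$ and
$$|Z_v^{\nu,s}|\le Ce^{-T|Q(v)|^2/2},\qquad |R_v^{\nu,s}|\le C\,(|Q(v)|+\delta_m)\min\big(T,|Q(v)|^{-2}\big).$$
It also gives
$$|\chi_i(Y^{\nu,s}(\xi))|\le Ce^{-T\sigma^2/4}\qquad\text{if }\operatorname{dist}(Y(\xi),U_i)>\sigma .$$

Fix $(\mu,x)$. If $\operatorname{dist}(Y(\xi),U_i)\le\sigma$, then Lemma 3 and $\delta_m\le C\sigma$ give
$$|R_v^{\nu,s}|\,N(v)^m\le C\sigma^{-1}N(\xi)^n,\qquad |Z_v^{\nu,s}|\le Ce^{-T\sigma^2/2}.$$
All vectors in $F$ have gauge at most $C$. So the $Z_v$ terms for these $i$, together with all terms for the remaining $i$, contribute a factor of at most $TC^me^{-T\sigma^2/4}$.

Now $T\sigma^2$ is a constant times $m^{4/3-28/100}$, and this exponent exceeds 1. The last factor is therefore at most $C2^{-m}\le CN(\xi)^n$. Since $\sigma^{-1}\le Cn^{1/7}$, the lemma follows. ∎

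## 5. Proof of Theorem A

**Lemma 5.** Let $\beta=0.99$ and $0\le a\le M$. Suppose that $u_j\ge0$, $u_1\le Ca$, and
$$u_j\le Cu_{j-1}+\sum_{1\le i\le j/2}e^{Ci^\beta}u_iu_{j-i}\qquad(j\ge2).$$
Then $u_j\le aK^j$, where $K$ depends only on $C$ and $M$.

*Proof.* For $i\le j/2$, concavity gives $i^\beta+(j-i)^\beta-j^\beta\ge(2-2^\beta)i^\beta$. Choose $H>0$ so that
$$M\sum_{i\ge1}e^{(C-(2-2^\beta)H)i^\beta}\le\tfrac12,$$
and put $K=2Ce^H$. We prove $u_j\le aK^je^{-Hj^\beta}$ by induction. It holds for $j=1$. In the inductive step, the linear term and the sum each contribute at most half of this bound. ∎

### Part (a)

Start with the representation
$$\ell_2=\tfrac14A\,\big[(1+f)^{\otimes2}-(1-f)^{\otimes2}\big]=\tfrac12A\,\big(f(\mu,q_1^2)+f(\mu,q_2^2)\big),$$
which has $J=0$ and $[\ell_2]_2\le Ca(\mu)$.

Suppose that $\ell_2,\dots,\ell_n$ have been constructed. Let $\psi_n$ be the right side of (4), with the factor of smaller degree placed first in each $B$. This reordering does not change the values on $\sum q_i=0$. Represent $\psi_n$ using Lemmas 1 and 2. Apply Lemma 4, and let $\ell_{n+2}$ be the real part of the result. Then (4) holds, and
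$$[\ell_{n+2}]_{n+2}\le Cn^{1/7}\Big(n^{-1/3}[\ell_n]_n+\frac1n\sum_{\substack{n_1+n_2=n+2\\ n_1\le n_2}}e^{Cn_1^{0.99}}[\ell_{n_1}]_{n_1}[\ell_{n_2}]_{n_2}\Big).$$
Since $1/7<1/3$, Lemma 5 applies to $u_j=[\ell_{2j}]_{2j}$ with $a=a(\mu)$. Formula (12) gives the analyticity, and (13) gives the bound. ∎

### Part (b)

We repeat the construction with different parameters. Take $\delta_m=\delta(1+m^{-2/3})$, where $\delta\le\kappa/4$ is chosen below. In the definition of a coefficient, replace the radius $\kappa$ in $(\nu,s)$ by $2\delta$. Use the gauge
$$N_m(\xi)=\min_{\lambda\in\mathbb C}\max\big(|\lambda|,\ \tfrac32|\xi-\lambda z|_m\big).$$
It is a norm, nonincreasing in $m$, with $\frac35|\xi|_m\le N_m(\xi)\le\frac32|\xi|_m$. So (13) still holds.

*Derivatives.* Lemma 1 still holds. Indeed, $\Theta z=0$ gives $N_{n+2}(\xi+t\Theta\xi)\le(1+Ch)N_n(\xi)$ for $|t|=h$.

*Products.* In the proof of Lemma 2, normalise $N_{n_2}(\xi)=1$ and $|\xi'|_{n_1}=2/3$. Then $N_{n+2}(v_t)\le1$ and $N_{n_1}(\xi')\ge2/5$. So that lemma holds with the factor $C\sqrt{n_1}\,(5/2)^{n_1}$.

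*Inversion.* Let $N_{n+2}(\xi)=1$. Write $\xi=\xi^0+\lambda z$ with $|\lambda|\le1$ and $|\xi^0|_{n+2}\le2/3$. By the Poisson formula and Carathéodory's theorem, $(\lambda,\dots,\lambda^n)$ is a finite convex combination of points $(t,\dots,t^n)$ with $|t|=1$. Thus $g_\xi^{\otimes n}$ is a finite convex combination of powers $g_v^{\otimes n}$, where $v=\xi^0+tz$ and $N_{n+2}(v)\le1$.

Write $g_{\xi^0}=b+g_\perp$, where $b=\int g_{\xi^0}\,d\gamma$. Then $|b|^2+\|g_\perp\|_\gamma^2\le4/9$, and
$$|Q(v)|=|(t+b)^2+Q(g_\perp)|\ge(1-|b|)^2+|b|^2-\tfrac49\ge\tfrac1{18}.$$
By (8) we can choose $\delta$ so that $|Q^{\nu,s}(v)|\ge1/36$ for $|\nu|,|s|<2\delta$. Replacing $g_v^{\otimes n}$ by $g_v^{\otimes(n+2)}/Q(v)$ then inverts $\mathcal C$, with $[F]_{n+2}\le36[\psi]_{n+2}$.

The induction of part (a) now gives
$$u_j\le Cu_{j-1}+C\sum_{1\le i\le j/2}(25/4)^i\,u_iu_{j-i}.$$
For $i\le j/2$, concavity of the binary entropy gives $j^j\ge4^i\,i^i(j-i)^{j-i}$. Since $4^{4/3}>25/4$, Lemma 5 applies to $u_j/j^{4j/3}$. Hence $[\ell_n]_n\le a(\mu)K^n(n!)^{2/3}$. As $\delta_n\ge\delta$, (13) completes the proof. We may take $\kappa_0=\delta$ in both parts. ∎

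## 6. Proof of Corollary B

Put $\|\varphi\|_W=(2\pi)^{-4}\|\hat\varphi\|_{L^1}$. By Young's inequality and (3), the $n$-th term of (2) is at most
$$\sup|\mathcal L_n^\alpha|\;\|\varphi\|_{L^2}^2\,\|\varphi\|_W^{n-2}\le MK^2\alpha^{-1}\|\varphi\|_{L^2}^2\,\big(4\pi K\sqrt\alpha\,\|\varphi\|_W\big)^{n-2}.$$
This proves convergence and analyticity. By Theorem A(a), the operations in (1) multiply these bounds only by powers of $n$. So (4) may be summed over $n$, which gives (1).

In the example, take $f=1$, $A=-g/(1-bg\mu)$ and $r$ small. Then $a(\mu)=O(1/(1+|\mu|))$. Equation (4) for $n=2$ reads
$$\mathcal C\ell_4(q,-q)=\tfrac13\big(A^2e^{-q^2}-A+A'\big).$$
The right side is not constant in $q$, so $\ell_4\not\equiv0$. ∎

The last identity also shows that the rate $1/|\mu|$ is sharp. For $n=4$ it cannot be improved to the rate $|\mu|^{-2}$ stated for this example in [K2].

## 7. Proof of Theorem C

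The sum defining $e^{-L_{0,\Lambda}}$ lies between $1$ and $e^{|\Lambda|\sup w}$, which proves the first claim. The rest is a Mayer expansion. The use of a particle gas to build non-Gaussian Euclidean fields is in the spirit of [AGW].

We use the following tree estimate [PU, Proposition 6.1(b)]. Let $u_{ij}\in\mathbb C\cup\{+\infty\}$ and $B_j\ge0$. Suppose that $\operatorname{Re}\sum_{i<j,\ i,j\in S}u_{ij}\ge-\sum_{j\in S}B_j$ for every $S\subset\{1,\dots,J\}$. Put $\tilde u_{ij}=1$ if $u_{ij}=+\infty$, and $\tilde u_{ij}=u_{ij}$ otherwise. Then
$$\Phi_J:=\sum_{\substack{\text{connected graphs }\mathcal G\\ \text{on }\{1,\dots,J\}}}\ \prod_{ij\in\mathcal G}(e^{-u_{ij}}-1)\qquad\text{satisfies}\qquad|\Phi_J|\le e^{\sum_jB_j}\sum_{\text{trees }\mathcal T}\prod_{ij\in\mathcal T}|\tilde u_{ij}| .$$

**The Gaussian integral.** Let $\beta=\pm1+i\alpha_0^2\eta$, where the sign is uniform and $\eta$ is an independent standard normal variable. Then $w(\phi)=\lambda e^{-c_0/\alpha_0}\,\mathbb E\,e^{\beta\phi}$. With independent copies $\beta_j$, the functional integral equals
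$$\sum_J\frac1{J!}\,\mathbb E\int_{\Lambda^J}\prod_j\rho(\beta_j)e^{\beta_j\varphi(x_j)}\prod_{i<j}e^{-u_{ij}}\,dx .$$
Here $u_{ij}=+\infty$ if $|x_i-x_j|<1$, and $u_{ij}=-\beta_i\beta_jG_\alpha(x_i-x_j)$ otherwise. Since $G_\alpha(0)=2c_0(\alpha_0^{-1}-\alpha^{-1})$, the activity is
$$\rho(\beta)=\lambda\exp\big(-c_0\alpha^{-1}+c_0(\beta^2-1)(\alpha_0^{-1}-\alpha^{-1})\big).$$

**Estimates.** Below, $C$ denotes absolute constants. Let $\alpha_0\le\alpha\le1$. The bounds
$$|\rho(\beta)|\le\lambda e^{-c_0/(2\alpha)}e^{C\alpha_0(1+\eta^2)},\qquad |G_\alpha(x)|\le Ce^{-x^2/8}\quad(|x|\ge1)$$
hold, and they remain valid if $\alpha$ is replaced on their left sides by $\alpha e^\nu$ with $|\nu|\le1/10$.

Because of the hard core, the tree estimate applies with $B_j=C|\beta_j|^2$. Also $|\tilde u_{ij}|\le C|\beta_i||\beta_j|e^{-|x_i-x_j|^2/8}$. Put $h=c_1/\sqrt\alpha$ and
$$\Gamma_J=\frac1{J!}\,\mathbb E\int_{x_1=0}|\Phi_J|\,e^{h\max_j|x_j|}\prod_j|\rho(\beta_j)|e^{h|\beta_j|}\,dx_2\cdots dx_J .$$
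For each tree, bound $\max_j|x_j|$ by its length. We then have three estimates.

- Each edge contributes at most $C\int e^{h|x|-x^2/8}dx\le Ce^{4h^2}$.
- Each vertex of degree $k$ contributes at most $C\,k!\,\lambda e^{-c_0/(2\alpha)+h}$. This uses $|\beta|^k\le k!\,e^{|\beta|}$, $h\alpha_0^2\le1$, and the smallness of $\alpha_0$.
- There are $(J-2)!/\prod_j(k_j-1)!$ trees with degrees $k_j$, so $\sum_{\mathcal T}\prod_jk_j!\le8^JJ!$.

Using $h\le1+h^2$ and choosing $c_1$ small, we obtain

$$\Gamma_J\le\big(C\lambda e^{-c_0/(4\alpha)}\big)^J . \tag{17}$$

Fix $\lambda$ small. By (17), the Mayer series for the logarithm of the functional integral converges absolutely when $\sup|\varphi|\le h$.

**Infinite volume.** By dominated convergence, the Taylor coefficients converge as $\Lambda\uparrow\mathbb R^4$. The limiting kernels are
$$\mathcal L_n^\alpha(p)=-\frac1{n!}\sum_{J\ge1}\frac1{J!}\,\mathbb E\int_{x_1=0}\Phi_J\prod_j\rho(\beta_j)\prod_{i=1}^n\Big(\sum_j\beta_je^{ip_i\cdot x_j}\Big)dx_2\cdots dx_J .$$
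They are symmetric, $O(4)$-invariant, and analytic in $\alpha$ and $p$. They are real and vanish for odd $n$, because the finite-volume actions are real and even.

Since $(\sum_j|\beta_j|)^n/n!\le h^{-n}e^{h\sum_j|\beta_j|}$, we have
$$|\mathcal L_n^\alpha(p)|\le h^{-n}\sum_J\Gamma_J\qquad\text{for }\sum_i|\operatorname{Im}p_i|\le h .$$
With (3) and (17), this is the stated bound.

The finite-volume coefficients satisfy the expansion of (1), because the functional integral solves the heat equation with covariance $G_\alpha$. Evaluate that expansion at a compactly supported $\varphi$. Each kernel that occurs has at least one argument in $\operatorname{supp}\varphi$, and $\dot G_\alpha$ is bounded. So (17) lets us pass to the limit on the right side. The $\alpha$-derivative converges by Vitali's theorem. The limit therefore solves (4).

**Removing the cutoff.** As $\alpha_0\to0$, we have $\beta\to\pm1$ and $\rho(\beta)\to\lambda e^{-c_0/\alpha}$, and $G_\alpha(x)$ converges for $|x|\ge1$. The majorants above are uniform in $\alpha_0$, so every kernel converges. In the limit, at $\alpha=1$,
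$$\mathcal L_4^1(0)=-\frac{\lambda e^{-c_0}}{24}+O(\lambda^2),$$
which is nonzero for small $\lambda$. ∎
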